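\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hp}[2]{(#1\,|\,#2)}
\newcommand{\Esce}{E^0_{\mathrm{sce}}}
\newcommand{\Efin}{E^0_{\mathrm{fin}}}
\newcommand{\Erg}{E^0_{\mathrm{rg}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness theorems for topological graphs]
{A short proof of the uniqueness theorems
for $C^*$-algebras of topological graphs}
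\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katsura's gauge-invariant and
Cuntz-Krieger uniqueness theorems for arbitrary topological graphs.
Both follow from one criterion: a representation is faithful exactly
when it sends no non-zero function on the vertex space into the closed
span of the monomials of non-zero degree.
For a topologically free graph, the criterion is checked
with a vector state attached to one finite path.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of the two main theorems of
Katsura's paper \cite{Ka1} on the $C^*$-algebra $\cO(E)$ of a
topological graph $E$. They are the gauge-invariant uniqueness theorem
\cite[Theorem 4.5]{Ka1} and the Cuntz-Krieger uniqueness theorem
\cite[Theorem 5.12]{Ka1}. The second says that when $E$ is
topologically free, a representation of $\cO(E)$ which is faithful on
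$C_0(E^0)$ is faithful. We prove both in their original generality.
Thus $E$ may have sources, its range map need not be proper,
and no countability is assumed.

Theorems of these two kinds go back to an Huef and Raeburn \cite{aHR}
and to Cuntz and Krieger \cite{CK}; see \cite{BPRS} for graph algebras
and \cite{AS} for crossed products.
Katsura's proof of the second theorem rests on the inequality
$\|x_0\|\leq\|x\|$, where $x$ is a polynomial in the generators and
$x_0$ is its part of degree zero. He locates the norm of $x_0$ by means
of a faithful family of representations of the finite stages of the
core, and then constructs suitable compressions in four cases.
This method is developed further in \cite{MT,Li,PT}.
It becomes shorter when the left action is injective, as in \cite{PT},
but it still needs a faithful model of the core, and sources must then
be removed by adding tails, as in \cite{MT}.
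Another route uses a groupoid model, its amenability,
and the uniqueness theorem for groupoids \cite{Y,RSWY}.
A third, due to Carlsen, Kwa\'sniewski and Ortega \cite{CKO},
covers many more $C^*$-correspondences by means of dual graphs and
induced representations.

Our simplification is that one only has to consider polynomials for
which $x_0$ is \emph{a function on $E^0$}. The norm of a function is
found by evaluating it at vertices. So no model of the core is needed,
no norm in the core is computed, and vertices near which the range map
is not proper need no separate treatment.

Section \ref{SecDef} contains the definitions.
In Section \ref{SecPath} we check that $C_0(E^0)$ embeds in $\cO(E)$,
using the familiar representation on boundary paths in place of the
Fock space. In Section \ref{SecGIUT} we prove the gauge-invariant
uniqueness theorem with one more equivalent condition, which expresses
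the reduction just described (Theorem \ref{GIUT}).
The induction used there is that of Kakariadis \cite{Kak}, and its last
step is the argument of \cite[Proposition 3.3]{Ka2}.
The difference is that we apply it to an ideal of the core which may be
larger than the one cut out by the kernel of the representation.
For injective left actions, invariant ideals are used in a related way
by Mukohara and Suzuki \cite[Sections 3 and 9]{MS}.
In Section \ref{SecCKUT} we verify the new condition for topologically
free graphs and obtain the Cuntz-Krieger uniqueness theorem
(Theorem \ref{CKUT}). Extending a point evaluation to a state is a
standard device in this subject (compare \cite{AS,CKO}).
Where Katsura uses non-returning paths, we use paths which fail to have
one prescribed period, in the spirit of the condition of Robertson and
Sims \cite{RS}.

We take for granted general $C^*$-algebra theory and two facts which
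enter the definition of $\cO(E)$: that $C_d(E^1)$ is a
$C^*$-correspondence, and that a representation of a Hilbert module
induces one of its compact operators. Everything else is proved below.
We do not treat the $K$-theory computations of \cite{Ka1}.
Our notation mostly follows that paper, but the edges of a path are
numbered from its range. Locally compact spaces are Hausdorff,
and inner products are linear in the second variable.

\section{Topological graphs and their $C^*$-algebras}\label{SecDef}

In this section we recall the construction of $\cO(E)$
and prove two elementary lemmas.

A \emph{topological graph} $E=(E^0,E^1,d,r)$ consists of locally
compact spaces $E^0$ of vertices and $E^1$ of edges,
a local homeomorphism $d\colon E^1\to E^0$, and a continuous map
$r\colon E^1\to E^0$. Put $A=C_0(E^0)$. Let $X=C_d(E^1)$ be the space
of continuous functions $\xi$ on $E^1$ for which
$v\mapsto\sum_{d(e)=v}|\xi(e)|^2$ belongs to $A$.
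It contains $C_c(E^1)$, and it is a Hilbert $A$-module with a left
action $\pi_r$ of $A$, where
\begin{gather*}
\ip{\xi}{\eta}(v)=\sum_{d(e)=v}\overline{\xi(e)}\eta(e),\\
\xi f=\xi\cdot(f\circ d),\qquad \pi_r(f)\xi=(f\circ r)\cdot\xi .
\end{gather*}
We write $\cK(X)$ for the closed span of the operators
$\theta_{\xi,\eta}\colon\zeta\mapsto\xi\ip{\eta}{\zeta}$.

\begin{lemma}\label{dense}
The space $C_c(E^1)$ is dense in $X$, and $X\subset C_0(E^1)$.
\end{lemma}

\begin{proof}
Let $\xi\in X$, and let $u$ increase through the functions in
$C_c(E^1)$ with $0\leq u\leq1$. The functions
$\ip{\xi-u\xi}{\xi-u\xi}\in A$ decrease to $0$ pointwise, hence
uniformly by Dini's theorem. The second assertion follows because the
norm of $X$ dominates the supremum norm.
\end{proof}

A \emph{bump} at an edge $e$ is a function $\zeta\in C_c(E^1)$ such
that $0\leq\zeta\leq1$, $\zeta(e)=1$, and $d$ is injective on
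$\supp\zeta$. Bumps at $e$ exist, and can be chosen to vanish on any
given finite set of other edges. They satisfy
\begin{equation}\label{bump}
\|\zeta\|=1,\qquad
\ip{\xi}{\zeta}(d(e))=\overline{\xi(e)}\quad(\xi\in X).
\end{equation}

Let $\Efin$ be the set of vertices which have a neighborhood with
compact preimage under $r$, and put
\[
\Esce=E^0\setminus\overline{r(E^1)},\qquad
\Erg=\Efin\setminus\overline{\Esce}.
\]
These three sets are open. If $f\in C_0(\Efin)$, then
$\pi_r(f)\in\cK(X)$. Indeed $f\circ r\in C_0(E^1)$, so by a partition
of unity it is a uniform limit of linear combinations of squares of
bumps, and multiplication by the square of a bump $\zeta$ is
$\theta_{\zeta,\zeta}$.

\begin{lemma}[cf.\ {\cite[Proposition 1.24]{Ka1}}]\label{regular}
Let $f\in A$. If $\pi_r(f)\in\cK(X)$ and $gf=0$ for all
$g\in\ker\pi_r$, then $f\in C_0(\Erg)$.
\end{lemma}

\begin{proof}
Choose a bump $\zeta_e$ at each edge $e$, and send $a\in\cK(X)$ to the
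function $e\mapsto(a\zeta_e)(e)$. By \eqref{bump}, this linear map is
contractive for the supremum norm and sends $\theta_{\xi,\eta}$ to
$\xi\overline{\eta}$. So it takes values in $C_0(E^1)$, and in
particular $f\circ r\in C_0(E^1)$. If $f(v)\neq0$, the neighborhood
$\{|f|\geq|f(v)|/2\}$ of $v$ therefore has compact preimage,
and $v\in\Efin$. Finally, $f$ vanishes on $\overline{\Esce}$ because
$C_0(\Esce)\subset\ker\pi_r$.
\end{proof}

A \emph{Toeplitz $E$-pair} $T=(T^0,T^1)$ consists of a
$*$-homomorphism $T^0$ on $A$ and a linear map $T^1$ on $X$,
with values in one $C^*$-algebra, such that
\[
T^1(\xi)^*T^1(\eta)=T^0(\ip{\xi}{\eta}),\qquad
T^0(f)T^1(\xi)=T^1(\pi_r(f)\xi).
\]
The first relation implies that $T^1(\xi)T^0(f)=T^1(\xi f)$ and that
$T^1$ is contractive. The pair is \emph{injective} if $T^0$ is
injective, and then $T^1$ is isometric.
Let $C^*(T)$ be the $C^*$-algebra generated by the two ranges.
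There is a $*$-homomorphism $\varPhi_T\colon\cK(X)\to C^*(T)$ with
$\varPhi_T(\theta_{\xi,\eta})=T^1(\xi)T^1(\eta)^*$
\cite[Lemma 3.2]{Pi}. Checking on the operators $\theta_{\xi,\eta}$,
we see that for $a\in\cK(X)$,
\begin{equation}\label{Phi}
\varPhi_T(a)T^1(\xi)=T^1(a\xi),\qquad
T^0(f)\varPhi_T(a)=\varPhi_T(\pi_r(f)a).
\end{equation}

\begin{definition}
A \emph{Cuntz-Krieger $E$-pair} is a Toeplitz $E$-pair $T$ with
$T^0(f)=\varPhi_T(\pi_r(f))$ for every $f\in C_0(\Erg)$.
We write $t=(t^0,t^1)$ for the universal one and put $\cO(E)=C^*(t)$.
Each Cuntz-Krieger $E$-pair $T$ thus gives a surjection
$\rho_T\colon\cO(E)\to C^*(T)$ with $\rho_T\circ t^i=T^i$ for $i=0,1$.
\end{definition}

For $n+m>0$, a \emph{monomial of type $(n,m)$} in $C^*(T)$ is an element
\begin{equation}\label{monomial}
T^1(\xi_1)\cdots T^1(\xi_n)\,T^1(\eta_m)^*\cdots T^1(\eta_1)^*,
\end{equation}
and the monomials of type $(0,0)$ are the elements $T^0(f)$.
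We call $n-m$ the \emph{degree}. By the relations above, a product of
monomials of types $(n,m)$ and $(n',m')$ is a monomial of type
$(n+n'-l,\,m+m'-l)$, where $l=\min\{m,n'\}$.
Hence degrees add, and the monomials span a dense $*$-subalgebra of
$C^*(T)$. The elements written $T^n(\xi)T^m(\eta)^*$ in \cite{Ka1}
have the same closed span as the monomials of type $(n,m)$.

\section{The path representation}\label{SecPath}

Here we show that injective Cuntz-Krieger $E$-pairs exist.
A reader interested only in Theorem \ref{CKUT}, where such a pair is
given, needs nothing from this section but the definition of a path.

A \emph{path} of length $L\geq1$ is a sequence $\mu=(e_1,\ldots,e_L)$
of edges with $d(e_k)=r(e_{k+1})$ for $k<L$.
Its range is $r(\mu)=r(e_1)$ and its domain is $d(\mu)=d(e_L)$.
A vertex is a path of length $0$, equal to its own range and domain.
Infinite paths $(e_1,e_2,\ldots)$ and their ranges are defined in the
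same way. If $d(\mu)=r(\nu)$, we write $\mu\nu$ for the concatenation.
A vertex $v$ \emph{receives} the edges in $r^{-1}(v)$.

\begin{proposition}\label{inj}
There is an injective Cuntz-Krieger $E$-pair. Hence $t$ is injective.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of all infinite paths and all finite paths
with domain outside $\Erg$. On $\ell^2(\Lambda)$ put
\[
S^0(f)\delta_\mu=f(r(\mu))\delta_\mu,\qquad
S^1(\xi)\delta_\mu=\sum_{d(e)=r(\mu)}\xi(e)\delta_{e\mu}.
\]
The sums belonging to different $\mu$ have disjoint supports, so
$S^1(\xi)$ is bounded and $S$ is a Toeplitz $E$-pair.
Let $f\in C_0(\Erg)$. By \eqref{Phi}, the operators $S^0(f)$ and
$\varPhi_S(\pi_r(f))$ agree on $\delta_{e\mu}=S^1(\zeta)\delta_\mu$,
where $\zeta$ is a bump at $e$. Both vanish on $\delta_v$ for a vertex
$v\notin\Erg$. So $S$ is a Cuntz-Krieger $E$-pair.

A vertex $v\in\Erg$ lies in $\overline{r(E^1)}$ and has a neighborhood
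$V$ for which $V\cap r(E^1)=r(r^{-1}(V))$ is compact.
Hence $v$ receives an edge. It follows that every vertex is the range
of a path in $\Lambda$, so $S^0$ is injective.
\end{proof}

\section{The gauge-invariant uniqueness theorem}\label{SecGIUT}

In this section we characterize the Cuntz-Krieger $E$-pairs $T$
for which $\rho_T$ is injective.
We identify $A$ and $X$ with their images in $\cO(E)$,
and write $\varphi=\varPhi_t$.

\begin{definition}
Let $\F_T\subset C^*(T)$ be the closed span of the monomials of degree
zero, and let $\cN_T$ be the closed span of the monomials of non-zero
degree. The $C^*$-algebra $\F=\F_t$ is the \emph{core} of $\cO(E)$.
\end{definition}

Suppose that for each $z\in\T$ there is an automorphism $\beta_z$ of
$C^*(T)$ with
\begin{equation}\label{gauge}
\beta_z(T^0(f))=T^0(f),\qquad\beta_z(T^1(\xi))=zT^1(\xi)
\qquad(f\in A,\ \xi\in X).
\end{equation}
Then $\beta_z$ multiplies a monomial of degree $p$ by $z^p$, so
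$z\mapsto\beta_z(x)$ is continuous for every $x$. The average
$x\mapsto\int_\T\beta_z(x)\,dz$ is a faithful conditional expectation
onto $\F_T$ which vanishes on $\cN_T$.
For $T=t$ the automorphisms exist by universality,
and we denote this expectation by $\varPsi$.

\begin{lemma}[cf.\ \cite{Kak}]\label{core}
Let $M$ be a closed ideal of $\F$ such that $\xi^*M\xi\subset M$ for
all $\xi\in X$. If $M\cap A=0$, then $M=0$.
\end{lemma}

\begin{proof}
Let $\F^n$ be the closed span of the monomials of type $(k,k)$ with
$k\leq n$. These $C^*$-algebras increase and have dense union in $\F$,
so it is enough to prove $M\cap\F^n=0$ for all $n$.
This holds for $\F^0=A$. Assume it for $n-1$, and let $x\in M\cap\F^n$.
For every $\xi\in X$ we have $\xi^*x^*x\xi\in M\cap\F^{n-1}=0$.
Thus $xX=0$, and so $x\varphi(\cK(X))=0$.

The monomials of type $(k,k)$ with $k\geq1$ have as their closed span
an ideal $B$ of $\F$. Hence $A+B$ is closed and equals $\F$.
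Write $x=f-b$ with $f\in A$ and $b\in B$.
An approximate unit $(u_i)$ of $\cK(X)$ satisfies $u_i\eta\to\eta$ for
all $\eta\in X$, so \eqref{Phi} gives
\[
b=\lim_i b\varphi(u_i)=\lim_i f\varphi(u_i)
 =\lim_i\varphi(\pi_r(f)u_i).
\]
As $\varphi$ has closed range, $b=\varphi(a)$ for some $a\in\cK(X)$.
Now $xX=0$ says that $a=\pi_r(f)$.
If $g\in\ker\pi_r$, then $gb=0$, and hence $gf=gx\in M\cap A=0$.
By Lemma \ref{regular} we have $f\in C_0(\Erg)$, and therefore
$x=f-\varphi(\pi_r(f))=0$.
\end{proof}

The equivalence of the first three conditions below is
\cite[Theorem 4.5]{Ka1}. The fourth is the one we use in the next
section.

\begin{theorem}\label{GIUT}
Let $E$ be a topological graph and $T$ a Cuntz-Krieger $E$-pair.
The following conditions are equivalent.
\begin{enumerate}
\item $\rho_T\colon\cO(E)\to C^*(T)$ is an isomorphism.
\item $T$ is injective, and $C^*(T)$ has automorphisms $\beta_z$
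$(z\in\T)$ satisfying \eqref{gauge}.
\item $T$ is injective, and some conditional expectation of $C^*(T)$
onto $\F_T$ vanishes on all monomials of non-zero degree.
\item The only $f\in A$ with $T^0(f)\in\cN_T$ is $f=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{inj} and universality give (i)$\Rightarrow$(ii),
and averaging gives (ii)$\Rightarrow$(iii).
An expectation as in (iii) fixes $T^0(A)$ and vanishes on $\cN_T$,
which gives (iii)$\Rightarrow$(iv).

Assume (iv), and put
\[
M=\{x\in\F\mid\rho_T(x)\in\cN_T\}.
\]
Since degrees add, $M$ is a closed ideal of $\F$ with
$\xi^*M\xi\subset M$ for all $\xi\in X$.
Condition (iv) says that $M\cap A=0$, so $M=0$ by Lemma \ref{core}.
Let $y$ be a positive element of $\ker\rho_T$.
The map $\varPsi-\mathrm{id}$ takes values in $\cN_t$,
as one sees on monomials. Hence
\[
\rho_T(\varPsi(y))=\rho_T(\varPsi(y)-y)\in\cN_T .
\]
Thus $\varPsi(y)\in M=0$, and $y=0$ because $\varPsi$ is faithful.
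This proves (i).
\end{proof}

\section{The Cuntz-Krieger uniqueness theorem}\label{SecCKUT}

We now show that for a topologically free graph, every injective pair
satisfies condition (iv). We first choose a path, and then use it to
build a state which vanishes on finitely many given monomials of
non-zero degree.

\begin{definition}
A \emph{loop} is a path $c=(c_1,\ldots,c_q)$ with $q\geq1$ and
$r(c)=d(c)$, and this vertex is its \emph{base point}.
An \emph{entrance} of $c$ is an edge $e$ such that $r(e)=r(c_i)$ and
$e\neq c_i$ for some $i$.
The graph $E$ is \emph{topologically free} if no non-empty open subset
of $E^0$ consists of base points of loops without entrances.
\end{definition}

\begin{lemma}\label{path}
Let $E$ be topologically free, let $V\subset E^0$ be non-empty and
open, and let $K\geq1$ be an integer. There is a path
$(e_1,\ldots,e_L)$, $L\geq0$, with range in $V$
which has one of the following properties.
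\begin{itemize}
\item[(a)] Its domain receives no edge.
\item[(b)] For each $p\in\{1,\ldots,K\}$ there is an index $j$ with
$K<j\leq L-p$ and $e_j\neq e_{j+p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that no path with range in $V$ satisfies (a), so that all such
paths can be prolonged indefinitely.
The operation $U\mapsto d(r^{-1}(U))$ preserves open sets.
Hence the domains of the paths of length $K$ with range in $V$ form a
non-empty open set. Choose such a path $\mu$ whose domain is not the
base point of a loop without entrances, and prolong it to $\mu c$,
where $c=(c_1,\ldots,c_q)$ and $q=K!$.

If $c$ is a loop, choose $i$ and an edge $e\neq c_i$ with
$r(e)=r(c_i)$. Otherwise put $i=1$ and choose any edge $e$ with
$r(e)=d(c)$; then $e\neq c_1$, because their ranges differ.
In both cases $\mu\,c\,(c_1,\ldots,c_{i-1},e)$ is a path with
different edges in the positions $K+i$ and $K+i+q$.
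Every $p\in\{1,\ldots,K\}$ divides $q$, so two successive positions
among $K+i,\,K+i+p,\,\ldots,\,K+i+q$ carry different edges.
This is (b).
\end{proof}

\begin{proposition}\label{state}
Let $E$ be topologically free and let $T$ be an injective Toeplitz
$E$-pair. Let $V\subset E^0$ be non-empty and open, and let $K\geq1$.
There are a vertex $v\in V$ and a state $\omega$ of $C^*(T)$ such that
$\omega(T^0(f))=f(v)$ for all $f\in A$, and $\omega$ vanishes on every
monomial of type $(n,m)$ with $n\neq m$ and $n,m\leq K$.
\end{proposition}

\begin{proof}
Take a path $(e_1,\ldots,e_L)$ as in Lemma \ref{path}.
Let $v_0\in V$ be its range, and put $v_k=d(e_k)$ for $1\leq k\leq L$.
Choose a bump $\zeta_k$ at $e_k$ which vanishes at all edges of the
path that are different from $e_k$.

Since $T^0$ is injective, $T^0(f)\mapsto f(v_L)$ is a character of
$T^0(A)$. Extend it to a state of $C^*(T)$, and let $C^*(T)$ act on the
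GNS space, with inner product $\hp{\cdot}{\cdot}$ and cyclic unit
vector $h_L$. Put $h_{k-1}=T^1(\zeta_k)h_k$ for $k=L,\ldots,1$.
We claim that these are unit vectors and that, for $f\in A$ and
$\xi\in X$,
\begin{align}
T^0(f)h_k&=f(v_k)h_k &&(0\leq k\leq L),\label{eigen}\\
T^1(\xi)^*h_{k-1}&=\overline{\xi(e_k)}\,h_k
&&(1\leq k\leq L).\label{shift}
\end{align}
Expanding $\|T^0(f)h_L-f(v_L)h_L\|^2$ gives \eqref{eigen} for $k=L$.
Suppose that $k\geq1$ and that $h_k$ is a unit vector satisfying
\eqref{eigen}. Then \eqref{shift} follows from \eqref{bump}, and
\[
\|T^1(\eta)h_k\|^2=\ip{\eta}{\eta}(v_k)\qquad(\eta\in X).
\]
Taking $\eta=\zeta_k$, we get $\|h_{k-1}\|=1$.
Taking $\eta=\pi_r(f)\zeta_k-f(v_{k-1})\zeta_k$, which vanishes on
$d^{-1}(v_k)$, we get \eqref{eigen} for $k-1$. This proves the claim.

In case (a) we have in addition
\begin{equation}\label{vacuum}
T^1(\xi)^*h_L=0\qquad(\xi\in X).
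\end{equation}
By Lemma \ref{dense}, it suffices to check this for $\xi\in C_c(E^1)$.
Choose a real $f\in A$ with $f(v_L)=1$ which vanishes on the compact
set $r(\supp\xi)$. Then
$T^1(\xi)^*h_L=T^1(\xi)^*T^0(f)h_L=T^1(\pi_r(f)\xi)^*h_L=0$.

Put $v=v_0$ and $\omega(x)=\hp{h_0}{xh_0}$.
By \eqref{eigen}, $\omega(T^0(f))=f(v)$.
Let $w$ be a monomial \eqref{monomial} with $n\neq m$ and $n,m\leq K$.
Passing to $w^*$ if necessary, we may assume that $p=n-m$ is positive.
If $n>L$, we are in case (a), and $w^*h_0=0$ by \eqref{shift} and
\eqref{vacuum}. If $n\leq L$, then \eqref{shift} shows that
$\omega(w)$ is a scalar multiple of $\hp{h_n}{h_m}$. It also gives
\[
\hp{h_{j-1}}{h_{k-1}}=\hp{h_j}{T^1(\zeta_j)^*h_{k-1}}
=\zeta_j(e_k)\hp{h_j}{h_k}
\]
for $1\leq j,k\leq L$, and by iteration
\[
\hp{h_m}{h_n}=\hp{h_{L-p}}{h_L}\prod_{j=m+1}^{L-p}\zeta_j(e_{j+p}).
\]
In case (a), $\hp{h_{L-p}}{h_L}=0$ by \eqref{vacuum}, because
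$h_{L-p}$ lies in the range of $T^1(\zeta_{L-p+1})$.
In case (b), one of the factors $\zeta_j(e_{j+p})$ is zero.
So $\omega(w)=0$.
\end{proof}

We arrive at \cite[Theorem 5.12]{Ka1}.

\begin{theorem}\label{CKUT}
Let $E$ be a topologically free topological graph and $T$ an injective
Cuntz-Krieger $E$-pair. Then $\rho_T\colon\cO(E)\to C^*(T)$ is an
isomorphism.
\end{theorem}

\begin{proof}
If not, Theorem \ref{GIUT} gives $f\in A$ with $\|f\|=1$ and
$T^0(f)\in\cN_T$. Choose a finite sum $w$ of monomials of non-zero
degree with $\|T^0(f)-w\|<1/2$. Apply Proposition \ref{state} to
$V=\{|f|>1/2\}$, with $K$ so large that $n,m\leq K$ for every type
$(n,m)$ occurring in this sum. We obtain the contradiction
\[
1/2<|f(v)|=|\omega(T^0(f)-w)|<1/2.\qedhere
\]
\end{proof}

\begin{remark}
The inequality $\|x_0\|\leq\|x\|$ mentioned in the introduction now
follows from Theorem \ref{CKUT}, because $\varPsi$ is contractive.
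We have not reproved the finer statement \cite[Proposition 5.10]{Ka1},
which realizes this inequality by explicit compressions.
\end{remark}

\end{document}
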